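\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{main*}{Main Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\area}{area}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathfrak X}
\newcommand{\cN}{\mathcal N}
\setenumerate{label=(\alph*)}

\begin{document}

\title{The SQG distance: exact value, sharp rate, and short geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The surface quasi-geostrophic (SQG) equation describes the geodesics of a right-invariant $H^{-1/2}$ metric on the area preserving diffeomorphisms of a surface. Bauer, Harms and Preston showed that the geodesic distance of this metric is degenerate. We compute the distance on every surface and find the sharp rate of its collapse: to reach a given non-trivial diffeomorphism with zero flux and Calabi invariant along a path of length $\epsilon$, an $L^2$ length of $\exp(c\epsilon^{-2})$ is necessary and $\exp(C\epsilon^{-2})$ is sufficient. On the sphere and the plane we show that the collapse is visible in the equation itself. There are smooth global SQG solutions of arbitrarily small energy which displace a fixed disc in unit time, and they attain the optimal rate.
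\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a result of Washabaugh \cite{Was}, the flows of solutions to the SQG equation
\begin{equation}\label{sqg}
\theta_t+\langle u,\nabla\theta\rangle=0,\qquad u=\nabla^\perp\Lambda^{-1}\theta,\qquad \Lambda=(-\Delta)^{1/2},
\end{equation}
are geodesics of a right-invariant $H^{-1/2}$ metric on the group $\Diff_\mu(M)$ of area preserving diffeomorphisms of a surface. Bauer, Harms and Preston \cite{BHP} proved that the geodesic distance $d$ of this metric is degenerate. Three questions remain. What is the value of $d$? How irregular must a nearly minimizing path be? And can a set be displaced at almost no cost by an actual solution of \eqref{sqg}?

To state the answers, let $d_K$ be the infimal $H^{-1/2}$ length among those paths whose velocity satisfies
\begin{equation}\label{budget}
\int_0^1\|u_t\|_{L^2}\,dt\le K .
\end{equation}
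We write $\asymp$ for two-sided bounds which hold for all large $K$, with constants independent of $K$. Closed surfaces and the plane carry the SQG metric \eqref{metric}.

\begin{main*}
Let $M$ be a connected oriented Riemannian surface without boundary, and let $\varphi\in\Diff_\mu(M)$.
\begin{enumerate}
\item The distance $d$ is the pull-back, under the flux and (for non-compact $M$) the Calabi invariant, of the quotient distance on a group of Abelian or Heisenberg type. If $M$ is closed, then $d(\id,\varphi)$ is the least $L^2$ norm of a harmonic vector field representing the flux of $\varphi$. On the plane, $d$ vanishes identically.
\item If $\varphi\ne\id$ has zero flux and, for non-compact $M$, zero Calabi invariant, then
\[
d_K(\id,\varphi)\asymp(\log K)^{-1/2}.
\]
If $M$ is closed, then $d_K(\id,\varphi)^2-d(\id,\varphi)^2\asymp1/\log K$ for every $\varphi$ which is not the time-one flow of a minimizing harmonic field from \textup{(a)}.
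\item Let $M$ be the round sphere or the plane. For every large $K$ there is a smooth global solution of \eqref{sqg} whose flow on $[0,1]$ satisfies \eqref{budget}, has length $\asymp(\log K)^{-1/2}$, and displaces a disc which does not depend on $K$. On the sphere, the end points of these geodesics converge in measure to a rotation by the angle $\pi$.
\end{enumerate}
\end{main*}

The three parts are proven in Theorems~\ref{thm:value}, \ref{thm:rate} and~\ref{thm:geo}. In \eqref{budget} one may replace $L^2$ by any $H^r$ with $r>-\frac12$.

\subsection{Earlier work on degenerate geodesic distances}

Eliashberg and Polterovich \cite{EP} showed that the bi-invariant metrics defined by the $L^p$ norm of the Hamiltonian, $p<\infty$, have degenerate distance, unlike Hofer's metric \cite{Hof}. On exact symplectic manifolds they identified the distance with a multiple of the absolute Calabi invariant. On full diffeomorphism groups, vanishing distance was found by Michor and Mumford \cite{MM} for the $L^2$ metric, and the fractional orders were settled in \cite{BBHM,BHP,JM1,JM2}. See \cite{Lu} for recent work on the relation to curvature.

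The closest work is \cite{BHP}. It shows that $d$ vanishes on the Hamiltonian diffeomorphisms of a closed surface, and on their commutator subgroup in the non-compact case. Part (a) is a short step from there, and is a right-invariant counterpart of the formula in \cite{EP}. The main contributions of this article are (b) and (c); see Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
 & closed $M$ & $\R^2$ & general open $M$\\\midrule
degeneracy & True \cite{BHP} & True \cite{BHP} & True \cite{BHP}\\
value of $d$ & \textbf{norm of the flux} & \textbf{zero} & \textbf{quotient distance}\\
sharp rate $(\log K)^{-1/2}$ & \textbf{True} & \textbf{True} & \textbf{True}\\
short displacing geodesics & \textbf{True for $S^2$} & \textbf{True} & unknown\\\bottomrule
\end{tabular}
\caption{The $H^{-1/2}$ distance on $\Diff_\mu(M)$. Entries in bold are proven below. The rate refers to diffeomorphisms with zero flux and Calabi invariant.}
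\label{tab}
\end{table}

\subsection{Relation to the displacement energy}

The upper bounds in (b) make the argument of \cite{BHP} quantitative. A disc is displaced by a stream function which is cut off near its moving boundary, using the bump functions of \cite{BBHM}. The end point is then fixed by the commutator trick of \cite{EP}, which was adapted to right-invariant metrics in \cite{She,BHP}.

For the lower bounds we use that the motion of a curve depends only on the values of the Hamiltonian along it, a fact which also underlies Chekanov's metric on Lagrangian submanifolds \cite{Che}. The energy--capacity inequality then forces the stream function to oscillate on each of a family of \emph{fixed} circles. We average over these circles and apply a logarithmic inequality of Brezis--Gallouet type \cite{BG}.

\subsection{Relation to rotating solutions of SQG}

Rotating solutions of \eqref{sqg} have been obtained by bifurcation \cite{CCG}, by variational methods \cite{GGS}, and by gluing non-degenerate radial vortices \cite{ADPMW}. In \cite{ADPMW} the solutions converge to a fixed number of point vortices, so their energy diverges.

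Our solutions are chains of weak vortices of radius $\rho$ along a rotating geodesic, and their number is unbounded as $\rho\to0$. The kernel of $\Lambda^{-1}$ diverges logarithmically along curves. For this reason a chain of energy $O(1/|\log\rho|)$ can raise a ridge of height one in the stream function. The fluid cannot cross the ridge and is carried along with it.

We construct the chain by a Lyapunov--Schmidt reduction, as in \cite{ADPMW}. Estimates which are uniform in the number of spikes, and control of the energy of one additional spike, were used by Ao, Wei and Zeng \cite{AWZ} for a Neumann problem. We minimize the reduced energy over both the positions and the number of vortices. As in the classical theory of Fekete points, minimality bounds the potential from below, and this shows that the ridge has no gaps.

\subsection{Structure of the article}

Section~\ref{sec:value} computes the distance, Section~\ref{sec:rate} determines the rate, and Section~\ref{sec:geo} constructs the short geodesics. Section~\ref{sec:open} lists what remains open.

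\section{Area preserving diffeomorphisms and the value of the distance}\label{sec:value}

\subsection{Sobolev metrics and geodesic distance}\label{sec:setting}

Let $M$ be a connected oriented Riemannian surface without boundary, with area form $\mu$. Let $\X_\mu(M)$ be the space of smooth, compactly supported, divergence free vector fields. A path from the identity is the flow $g_t$, $t\in[0,1]$, of a smooth family $u_t\in\X_\mu(M)$ supported in one compact set. The end points of such paths form the group $\Diff_\mu(M)$. The field $\nabla^\perp H$ with stream function $H$ is defined by $i_{\nabla^\perp H}\mu=dH$, and $\Fl^u_t$ denotes the flow of an autonomous field $u$.

A norm $\|\cdot\|$ on $\X_\mu(M)$ is said to have \emph{order $s$} if, for all $\chi\in C_c^\infty(M)$ and all compact $Q\subseteq M$,
\[
\|\chi u\|_{H^s}\le C_\chi\|u\|\quad\text{for all }u,\qquad\qquad
\|u\|\le C_Q\|u\|_{H^s}\quad\text{if }\supp u\subseteq Q .
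\]
Here the $H^s$ norms on compact sets are defined by charts. We fix a norm $\|\cdot\|$ of order $-\frac12$ which comes from an inner product. The length of a path is $\int_0^1\|u_t\|\,dt$, and $d(\varphi_0,\varphi_1)$ is the infimal length of paths from $\id$ to $\varphi_1\varphi_0^{-1}$. On a closed surface the \emph{SQG metric} is
\begin{equation}\label{metric}
\|\nabla^\perp\psi+a\|^2=\int_M\psi\,\Lambda\psi\,\mu+\|a\|_{L^2}^2,\qquad a\text{ harmonic}.
\end{equation}
On the plane it is given by the same formula with $a=0$.

\subsection{Flux and Calabi invariant}\label{sec:flux}

We recall a homomorphism $\Pi\colon\Diff_\mu(M)\to\cN$; see \cite{Ban} and \cite[Chapter~10]{MS}. If $M$ is closed, it is the flux
\[
\Pi(g_1)=\int_0^1[i_{u_t}\mu]\,dt\in\cN=H^1(M;\R)/\Gamma,\qquad \Pi_*u=[i_u\mu].
\]
The group $\Gamma$ of fluxes of loops lies in $\area(M)\,H^1(M;\mathbb Z)$ and is therefore discrete.

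If $M$ is not compact, choose $\nu$ with $d\nu=\mu$, let $\alpha_\varphi=\varphi^*\nu-\nu$, and set
\[
\Pi(\varphi)=\Big([\alpha_\varphi],\ \frac12\int_M\nu\wedge\alpha_\varphi\Big)\in\cN=H^1_c(M;\R)\times\R,
\qquad \Pi_*u=\Big([i_u\mu],\int_M\nu(u)\,\mu\Big).
\]
The identity $\alpha_{\varphi\varphi'}=\varphi'^*\alpha_\varphi+\alpha_{\varphi'}$ shows that $\Pi$ is a homomorphism for the Heisenberg product
\[
(\alpha,c)(\alpha',c')=\Big(\alpha+\alpha',\ c+c'+\frac12\int_M\alpha\wedge\alpha'\Big).
\]
For $H\in C_c^\infty(M)$ we have $\Pi_*\nabla^\perp H=(0,\int H\mu)$, so the second component extends the Calabi invariant.

In both cases $\Pi_*$ is surjective, and the path $\Pi(g_t)$ has right-trivialized velocity $\Pi_*u_t$. These velocities span a finite-dimensional space, because the path is supported in a compact subsurface. The kernel of $\Pi$ is the group of Hamiltonian diffeomorphisms if $M$ is closed, and its subgroup with zero Calabi invariant otherwise. By Banyaga's theorem \cite[Section~4.3]{Ban}, \emph{the group $\ker\Pi$ is simple}.

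\subsection{Short paths with controlled derivatives}

\begin{lemma}\label{lem:short}
Every $\varphi\in\ker\Pi$ is the time-one flow of each member of a sequence of stream functions $H^n_t$, $n\ge1$, which are supported in one compact set and satisfy
\begin{equation}\label{cheap}
\sup_t\|H^n_t\|_{H^{1/2}}\le Cn^{-1/2},\qquad \sup_t\|H^n_t\|_{C^k}\le C_k2^{kn}\quad(k\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Call a sequence in $\Diff_\mu(M)$ \emph{cheap} if it consists of the time-one flows of such a sequence $H^n_t$. Cheap sequences are closed under products (concatenate, with a fixed reparametrization of time), under inverses (use $-H^n_{1-t}$), and under conjugation by a fixed diffeomorphism $h$ (use $H^n_t\circ h^{-1}$). Hence those $\varphi\in\ker\Pi$ whose constant sequence is cheap form a normal subgroup. By simplicity it suffices to find one non-trivial element of it.

\noindent{\bf Step 1.} We displace a disc by a cheap sequence. Let $\zeta\in C_c^\infty(-1,1)$ equal $1$ near $0$, and put $\xi_n(y)=\frac1n\sum_{j=0}^{n-1}\zeta(2^jy)$, as in \cite{BBHM,BHP}. Then $\xi_n=1$ near $0$, $\|\xi_n\|_{C^k}\le C_k2^{kn}$, and
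\[
|\widehat{\xi_n}(\omega)|\le\frac Cn\sum_{j=0}^{n-1}\frac{2^{-j}}{(1+2^{-j}|\omega|)^{2}}\le\frac Cn\min\Big\{\frac1{1+|\omega|},\frac{2^n}{|\omega|^2}\Big\}.
\]
It follows that $\|\xi_n\|_{H^{1/2}}^2\le C/n$.

Choose a small closed disc $D$ and $F\in C_c^\infty(M)$ whose Hamiltonian flow $f_t$ satisfies $f_1(D)\cap D=\emptyset$. Regard $\xi_n$ as a function on $M$ through the normal coordinate of a collar $S^1\times(-2,2)$ around $\partial D$. Then $H^n_t=F\cdot(\xi_n\circ f_t^{-1})$ satisfies \eqref{cheap}. As $H^n_t=F$ near $f_t(\partial D)$, its flow agrees with $f_t$ on $\partial D$. Its time-one flow $g_n$ therefore maps $D$ onto $f_1(D)$.

\noindent{\bf Step 2.} Take Hamiltonian diffeomorphisms $p,q$ supported in $D$ with $[p,q]=pqp^{-1}q^{-1}\ne\id$. This commutator lies in $\ker\Pi$. The diffeomorphism $g_np^{-1}g_n^{-1}$ is supported in $f_1(D)$, so it commutes with $p$ and $q$. Thus
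\[
[p,q]=[[p,g_n],q]=(pg_np^{-1})\;g_n^{-1}\;(qg_nq^{-1})\;\big((qp)g_n^{-1}(qp)^{-1}\big),
\]
and the constant sequence $[p,q]$ is cheap.
\end{proof}

\subsection{The value of the geodesic distance}

Equip the Lie algebra of $\cN$ with the quotient seminorm $|\xi|=\inf\{\|u\|:\Pi_*u=\xi\}$. Let $d_\cN$ be the corresponding right-invariant geodesic distance, defined by smooth paths whose velocities span a finite-dimensional space.

\begin{theorem}\label{thm:value}
In the setting of Sections~\ref{sec:setting}--\ref{sec:flux},
\[
d(\varphi_0,\varphi_1)=d_\cN(\Pi\varphi_0,\Pi\varphi_1),\qquad\forall\varphi_0,\varphi_1\in\Diff_\mu(M).
\]
For the SQG metric on a closed surface this means
\begin{equation}\label{harm}
d(\id,\varphi)=\min\big\{\|a\|_{L^2}: a\text{ harmonic},\ [i_a\mu]+\Gamma=\Pi\varphi\big\}.
\end{equation}
For the SQG metric on the plane, $d$ vanishes identically.
\end{theorem}

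\begin{proof}
By right-invariance we may take $\varphi_0=\id$. The map $\Pi$ does not increase lengths, which gives the inequality $\ge$.

Conversely, take a path in $\cN$ from the neutral element to $\Pi\varphi_1$, with velocities $\xi_t$ in a finite-dimensional space $E$. In the Hilbert completion of $\X_\mu(M)$, the point of least norm in the closure of $\Pi_*^{-1}(\xi)$ has norm $|\xi|$ and depends linearly on $\xi$. Approximate these points for a basis of $E$. For any $\epsilon>0$ this gives a linear map $S\colon E\to\X_\mu(M)$ with $\Pi_*S=\id$ and $\int\|S\xi_t\|\,dt\le\int|\xi_t|\,dt+\epsilon$. The time-one flow $g$ of $S\xi_t$ satisfies $\Pi g=\Pi\varphi_1$, so $d(g,\varphi_1)=0$ by Lemma~\ref{lem:short}. This proves the inequality $\le$.

For \eqref{metric}, the quotient norm of a class is the $L^2$ norm of its harmonic field, and $\cN$ is flat. This gives \eqref{harm}. On the plane $\cN=\R$. The stream functions $R^{-2}H(\cdot/R)$ all have the same integral, and their fields have norm $R^{-3/2}\|\nabla^\perp H\|$. Letting $R\to\infty$ shows that the quotient seminorm is zero.
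\end{proof}

\section{The rate at which the distance is approached}\label{sec:rate}

Fix $r>-\frac12$ and a norm $\|\cdot\|_r$ of order $r$. In this section $d_K(\id,\varphi)$ is the infimal length of paths from $\id$ to $\varphi$ with $\int_0^1\|u_t\|_r\,dt\le K$.

\subsection{A lower bound for the displacement energy}

We use the energy--capacity inequality of Lalonde and McDuff \cite{LM} in the following form. If the time-one flow of a compactly supported Hamiltonian $F_t$ on a surface displaces an embedded closed disc $D$, then
\begin{equation}\label{ec}
\int_0^1(\max F_t-\min F_t)\,dt\ge\tfrac12\area(D).
\end{equation}

\begin{lemma}\label{lem:lower}
Let $D_\varrho=\{|x|\le\varrho\}$, $\varrho\le3a$, be discs in an area preserving chart, and let $\chi\in C_c^\infty(M)$ equal $1$ on $D_{3a}$. There is $c>0$ with the following property. Let $g_t$ be a smooth area preserving isotopy, not necessarily compactly supported, with $g_0=\id$, velocity $u_t$, and $g_1(D_{2a})\cap D_{2a}=\emptyset$. Then for all $K\ge2$,
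\[
\int_0^1\|\chi u_t\|_{H^r}\,dt\le K\qquad\Longrightarrow\qquad\int_0^1\|\chi u_t\|_{H^{-1/2}}\,dt\ge\frac c{\sqrt{\log K}} .
\]
\end{lemma}

\begin{proof}
On $D_{3a}$ write $u_t=\nabla^\perp H_t$ and use polar coordinates $(\varrho,\alpha)$. Let $\bar H_t(\varrho)$ be the angular mean of $H_t$, and put $H^\sharp_t=H_t-\bar H_t$.

\noindent{\bf Step 1.} We claim that
\begin{equation}\label{circle}
\int_0^1\max_\alpha|H_t^\sharp(\varrho,\alpha)|\,dt\ge\frac{\pi a^2}4,\qquad\forall\varrho\in[a,2a].
\end{equation}
Fix $\varrho$, and let $\zeta$ be a cutoff with values in $[0,1]$, supported in a thin annulus and equal to $1$ near $\partial D_\varrho$. On $g_t^{-1}(D_{3a})$ the isotopy $g_t^{-1}$ has stream function $-H_t\circ g_t$. Hence the flow of the compactly supported Hamiltonian
\[
F_t=-\big(\zeta\cdot(H_t-\bar H_t(\varrho))\big)\circ g_t
\]
agrees with $g_t^{-1}$ on $\partial D_\varrho$ for all $t$. At time one it maps $D_\varrho$ onto $g_1^{-1}(D_\varrho)$, which is disjoint from $D_\varrho$. By \eqref{ec} we get $2\int\max|F_t|\,dt\ge\pi a^2/2$. Shrinking the annulus gives \eqref{circle}.

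\noindent{\bf Step 2.} Let $\beta\in C_c^\infty(0,3a)$ equal $1$ on $[a,2a]$, and regard $h=\beta(\varrho)H_t^\sharp$ as a function on $\R\times S^1$. Then
\[
h=\partial_\alpha^{-1}(\beta\,\partial_\alpha H_t),\qquad
\partial_\alpha h=\beta\,\partial_\alpha H_t,\qquad
\partial_\varrho h=(\beta\,\partial_\varrho H_t)^\sharp+\partial_\alpha^{-1}(\beta'\partial_\alpha H_t).
\]
The operations $\sharp$ and $\partial_\alpha^{-1}$ (on functions with zero angular mean) are bounded Fourier multipliers. Therefore $\|h\|_{H^{s+1}}\le C_s\|\chi u_t\|_{H^s}$ for every $s$. Let $h_k(\varrho)$ be the angular Fourier coefficients of $h$. We split the sum over $k$ at $|k|=n\ge2$ and apply the Cauchy--Schwarz inequality to both parts:
\[
\int_a^{2a}\max_\alpha|h|\,d\varrho\le C\sum_{k\ne0}\|h_k\|_{L^2(\R)}
\le C\sqrt{\log n}\,\|h\|_{H^{1/2}}+Cn^{-r-1/2}\|h\|_{H^{r+1}} .
\]
Integrating in time and using \eqref{circle} gives
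\[
\frac{\pi a^3}4\le C\sqrt{\log n}\int_0^1\|\chi u_t\|_{H^{-1/2}}\,dt+Cn^{-r-1/2}K .
\]
Choose the least $n\ge2$ for which the last term is at most $\pi a^3/8$. Then $\log n\le C\log K$, and the lemma follows.
\end{proof}

\subsection{The sharp rate}

\begin{theorem}\label{thm:rate}
Assume the setting of Section~\ref{sec:setting}, and let $r>-\frac12$.
\begin{enumerate}
\item If $\id\ne\varphi\in\ker\Pi$, then $d_K(\id,\varphi)\asymp(\log K)^{-1/2}$.
\item Let $M$ be closed and carry the SQG metric. If $\varphi=\Fl^a_1$ for a minimizer $a$ in \eqref{harm}, then $d_K(\id,\varphi)=d(\id,\varphi)$ for large $K$. For every other $\varphi\in\Diff_\mu(M)$,
\[
d_K(\id,\varphi)^2-d(\id,\varphi)^2\asymp\frac1{\log K}.
\]
\end{enumerate}
The constants may depend on $\varphi$.
\end{theorem}

\begin{proof}
{\bf Step 1.} We prove (a). For an integer $k\ge r+1$, the paths of Lemma~\ref{lem:short} satisfy $\|u_t\|_r\le C2^{kn}$. They are thus competitors for $d_K$ with some $n\asymp\log K$, which gives the upper bound. Any $\varphi\ne\id$ displaces a small coordinate disc. So Lemma~\ref{lem:lower} gives
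\begin{equation}\label{lowerall}
d_K(\id,\varphi)\ge c_\varphi(\log K)^{-1/2},\qquad\forall\varphi\in\Diff_\mu(M)\setminus\{\id\},\ \forall K\ge2 .
\end{equation}

The first claim in (b) is clear. For the second we may assume, by (a), that $d_0=d(\id,\varphi)>0$.

\noindent{\bf Step 2.} For the upper bound let $a$ be a minimizer in \eqref{harm}. Apply Lemma~\ref{lem:short} to $\Fl^a_{-1}\circ\varphi\in\ker\Pi$, and call the resulting paths $k^n_t$. The path $\Fl^a_t\circ k^n_t$ ends at $\varphi$ and has velocity $a+\nabla^\perp(H^n_t\circ\Fl^a_{-t})$. By \eqref{metric} and \eqref{cheap}, its squared speed is at most $d_0^2+C/n$. As in Step~1 we may take $n\asymp\log K$.

\noindent{\bf Step 3.} For the lower bound, recall that $\Gamma$ is discrete. So \eqref{harm} has finitely many minimizers, and there is $\eta_0>0$ such that every harmonic field in \eqref{harm} with $\|a\|^2\le d_0^2+\eta_0^2$ is one of them. Let $g_t$ be a competitor for $d_K(\id,\varphi)$ of length $(d_0^2+\eta^2)^{1/2}$. We must show $\eta\ge c(\log K)^{-1/2}$ and may assume $\eta\le\eta_0$.

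The time average $a$ of the harmonic part of $u_t$ represents $\Pi\varphi$, and its norm is at most the length. Hence $a$ is a minimizer. Decompose $u_t=b_ta+v_t$ with $v_t$ orthogonal to $a$. Then $\int b_t\,dt=1$, and Minkowski's inequality gives
\[
d_0^2\Big(\int_0^1|b_t|\,dt\Big)^2+\Big(\int_0^1\|v_t\|\,dt\Big)^2\le d_0^2+\eta^2 .
\]
Thus $\int\|v_t\|\,dt\le\eta$ and $\int|b_t|\,dt\le C$. Put $B_t=\int_0^tb_s\,ds$. The path $\Fl^a_{-B_t}\circ g_t$ has velocity $(\Fl^a_{-B_t})_*v_t$, and these push-forwards are uniformly bounded on $H^{-1/2}$ and $H^r$. Consequently
\[
d_{CK}(\id,\Fl^a_{-1}\circ\varphi)\le C\eta .
\]
By assumption $\Fl^a_{-1}\circ\varphi\ne\id$. It remains to apply \eqref{lowerall} to these finitely many diffeomorphisms.
\end{proof}

\section{Short geodesics and rotating solutions of the SQG equation}\label{sec:geo}

\subsection{Rotating solutions on the sphere and the plane}

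Let $M$ be the unit sphere or the plane with the SQG metric, and write $|x-y|$ for the Riemannian distance. Let $G=\Lambda^{-1}$; on the sphere $G$ annihilates constants, and constants may be added to $\theta$ in \eqref{sqg}. This is a symmetric pseudodifferential operator of order $-1$ which commutes with isometries. Its kernel is smooth off the diagonal and satisfies
\begin{equation}\label{kernel}
G(x,y)=\frac1{2\pi|x-y|}+O(1).
\end{equation}
On the plane there is no error term. On the sphere, the same expression with the chordal distance acts on harmonics of degree $l$ by $(l+\frac12)^{-1}$. This differs from $(l(l+1))^{-1/2}$ by $O(l^{-3})$, and the spectral projections have kernels of size $O(l)$, which gives \eqref{kernel}. On functions supported in a fixed compact set, $G$ is bounded from $L^\infty$ to $C^{0,1/2}_{\rm loc}$ and from $C^{k,1/2}$ to $C^{k+1,1/2}_{\rm loc}$.

Fix a point $o$ and a complete geodesic $\ell$ through it, and let $M^\pm$ be the components of $M\setminus\ell$. Put
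\[
P(x)=\tfrac12|x-o|^2\quad\text{on the plane},\qquad P(x)=1-\cos|x-o|\quad\text{on the sphere}.
\]
The flow $R_t$ of $-\nabla^\perp P$ is the rotation about $o$ by the angle $t$. The set $\Omega=\{P\le2\}$ is a disc of radius $2$ in the first case and the whole sphere in the second.

\begin{theorem}\label{thm:geo}
For every small $\rho>0$ there is $\vartheta\in C_c^\infty(M)$ such that $\vartheta\circ R_{-t}$ solves \eqref{sqg} for all $t\in\R$. Its velocity $u_t$ and flow $g_t$ have the following properties.
\begin{enumerate}
\item $\|u_t\|^2\le C/|\log\rho|$, and $\|u_t\|_{H^k}\le C_k\rho^{-C_k}$ for every $k\ge0$.
\item For every compact $Q\subset\Omega\cap M^+$ one has $g_\pi(Q)\subset M^-$ once $\rho$ is small enough.
\item $g_\pi\to R_\pi$ in measure on $\Omega$ as $\rho\to0$.
\end{enumerate}
\end{theorem}

On the sphere $g_t$ lies in $\Diff_\mu(M)$. On the plane, as usual for SQG, $u_t$ belongs to all $H^k$ but is not compactly supported. To obtain part (c) of the Main Theorem, speed up time by the factor $\pi$ and take $\rho=K^{-c}$ with $c>0$ small. The matching lower bound on the length is Lemma~\ref{lem:lower}.

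\subsection{A smooth non-degenerate vortex}

Non-degeneracy of radial vortices is proven in \cite{ADPMW} for truncated power nonlinearities. We need a smooth nonlinearity, and we obtain one by smoothing a circular patch.

\begin{lemma}\label{lem:vortex}
There are $f\in C^\infty(\R,[0,1])$ and a radial function $0\ne\theta_*\in C_c^\infty(\R^2)$ with the following properties. The function $W=G\theta_*$ is strictly decreasing in the radius, $\theta_*=f(W)$, and $f=0$ on $(-\infty,W(1)]$. Every continuous solution of $h=G(f'(W)h)$ on $\{|x|\le2\}$ is a linear combination of $\partial_1W$ and $\partial_2W$.
\end{lemma}

\begin{proof}
Let $\sigma$ be smooth with $\sigma=0$ on $(-\infty,0]$, $\sigma=1$ on $[1,\infty)$, and $\sigma'>0$ in between. For small $\epsilon$ put $\theta_*(r)=\sigma((1-r)/\epsilon)$ and $I=(1-\epsilon,1)$. On the angular modes $\pm k$, the operator $G$ has the following kernel with respect to $s\,ds$:
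\[
\kappa_k(r,s)=\frac1{2\pi}\int_0^{2\pi}\frac{\cos k\alpha}{|r-se^{i\alpha}|}\,d\alpha
=\int_0^\infty e^{-t(r^2+s^2)}I_k(2trs)\,\frac{dt}{\sqrt{\pi t}} .
\]
The modified Bessel functions satisfy $I_0>I_1>\dots>0$, so $\kappa_0>\kappa_1>\dots>0$. For $r,s$ near $1$ and $k=0,1$, the first integral gives
\begin{equation}\label{logker}
\kappa_k(r,s)=\frac1{\pi\sqrt{rs}}\log\frac1{|r-s|}+O(1).
\end{equation}
From $\partial_1W=G\partial_1\theta_*$ we get $W'(r)=\int\kappa_1(r,s)\theta_*'(s)\,s\,ds<0$ for $r>0$. Hence $f(W(r))=\theta_*(r)$ defines a smooth function $f$, which we extend by constants. The function $q=f'(W)=\theta_*'/W'$ is positive on $I$ and zero elsewhere. By \eqref{logker} we have $|W'|\ge c|\log\epsilon|$ on $I$, so $q\le C/(\epsilon|\log\epsilon|)$.

Let $L_k$ be the operator with kernel $\kappa_k$ on $L^2(I,q\,s\,ds)$. It is compact and symmetric, and its kernel is positive. By the Perron--Frobenius theorem, $\|L_k\|$ is a simple eigenvalue and is the only one with a positive eigenfunction. Since $L_1|W'|=|W'|$, comparing Rayleigh quotients gives
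\[
\|L_0\|>\|L_1\|=1>\|L_k\|,\qquad k\ge2 .
\]
On $I\times I$, the kernel $\kappa_0$ differs from the constant $|\log\epsilon|/\pi$ by at most $C+C\log(\epsilon/|r-s|)$. So $L_0$ differs from an operator of rank one by $O(1/|\log\epsilon|)$ in the Hilbert--Schmidt norm. For small $\epsilon$, all its eigenvalues except the largest are therefore less than $1$.

Thus $1$ is an eigenvalue of $L_k$ only for $k=1$, with eigenfunction $W'$. A solution $h$ is determined by its restriction to the annulus $\{q>0\}$, where its angular modes are fixed by the operators $L_k$. The last claim follows.
\end{proof}

\subsection{One vortex in a weak external field}

Fix $f$ and $\theta_*$ as above, and let $m=\int\theta_*$. Let $M_\rho$ be $M$ with all distances multiplied by $1/\rho$. In this subsection and the next, distances and areas refer to $M_\rho$. By \eqref{kernel}, its operator $G_\rho=\rho^{-1}G$ has kernel $1/(2\pi|x-y|)+O(\rho)$.

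Let $X$ be the Killing field which moves $\ell$ along itself with unit speed. For $a\in\ell$, let $\tau_a$ be the element of its flow with $\tau_a(o)=a$. Let $B$ be the closed disc of area $4\pi$ about $o$. We identify it with $\{|x|\le2\}\subset\R^2$ by an area preserving, rotation equivariant chart which takes $\ell$ to the $x_1$-axis. Let $Y$ be the Banach space of continuous functions on $B$ which are even in $x_2$, and write $\langle\cdot,\cdot\rangle$ for the $L^2(B)$ product. Extending by zero and restricting, we view $G_\rho$ as an operator on $Y$. As $\rho\to0$, it converges in norm to the Euclidean operator $G$, and $X\to\partial_1$ on $B$.

\begin{lemma}\label{lem:one}
There is $\eta>0$ such that, for all small $\rho$, there are smooth maps $w(v)\in Y$ and $\lambda(v)\in\R$ on the ball $\{v\in Y:\|v\|_\infty<\eta\}$ which solve
\begin{equation}\label{single}
w=G_\rho\Theta+v+\lambda x_1,\qquad\langle\Theta,x_1\rangle=0,\qquad\text{where }\Theta=\Theta(v)=f(w(v)),
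\end{equation}
and have the following properties.
\begin{enumerate}
\item The maps $w$ and $\Theta$ are bounded and Lipschitz, uniformly in $\rho$. Moreover, $\Theta(v)=0$ for $|x|\ge\frac32$, and $\Theta(0)\to\theta_*$ as $\rho\to0$.
\item There is a smooth function $J$ with $J(0)=0$ and $dJ(v)=\langle\Theta(v),\cdot\,\rangle$.
\item If $v$ is smooth, then so is $\Theta(v)$, and $\langle\Theta(v),Xv\rangle=0$ implies $\lambda(v)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the Euclidean operator and $v=0$, the pair $(W,0)$ solves \eqref{single}. With $q=f'(W)$, the linearization there is
\[
(h,\lambda)\mapsto\big(h-G(qh)-\lambda x_1,\ \langle qh,x_1\rangle\big),
\]
which is a compact perturbation of the identity of $Y\times\R$. Suppose that $(h,\lambda)$ lies in its kernel. Pairing the first component with $\partial_1\theta_*=q\,\partial_1W$ gives $\lambda m=0$. Then $h=c\,\partial_1W$ by Lemma~\ref{lem:vortex}, and the second component gives $cm=0$. So the linearization is invertible. We apply the implicit function theorem with both $v$ and the operator as parameters. This yields $w$, $\lambda$ and (a); the claim on the support holds because $W(\frac32)<W(1)$.

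Let $F(t)=\int_{-\infty}^tf$. Define $J(v)=\int_BF(w)-\frac12\langle\Theta,G_\rho\Theta\rangle$, up to the constant which makes $J(0)=0$. For a variation $\dot v$, equation \eqref{single} gives
\[
\dot J=\langle\Theta,\dot w-G_\rho\dot\Theta\rangle=\langle\Theta,\dot v+\dot\lambda x_1\rangle=\langle\Theta,\dot v\rangle ,
\]
which is (b).

If $v$ is smooth, then so are $w$ and $\Theta$, by bootstrapping in \eqref{single}. The derivation $X$ is skew and commutes with $G_\rho$, so $\langle\Theta,XG_\rho\Theta\rangle=0$. As $F(w)$ vanishes near $\partial B$,
\[
0=\int_BX(F(w))=\langle\Theta,Xw\rangle=\langle\Theta,Xv\rangle+\lambda\langle\Theta,Xx_1\rangle .
\]
The last product is close to $m>0$ if $\eta$ and $\rho$ are small. This proves (c).
\end{proof}

\subsection{A chain of vortices without gaps}

\begin{lemma}\label{lem:chain}
There is $\delta>0$ such that the following holds for $V=\delta(P-3)$ and all small $\rho$. There is a set $A\subset\ell\cap\{P\le4\}$ of $N\le C/(\rho|\log\rho|)$ points for which the discs $\tau_aB$, $a\in A$, are disjoint, and there is a smooth $\theta\ge0$ supported in $\bigcup_a\tau_a\{|x|\le\frac32\}$, such that
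\begin{gather}
\theta=f(G_\rho\theta+V)\quad\text{and}\quad|G_\rho\theta|\le C\qquad\text{on each }\tau_aB,\label{local}\\
G_\rho\theta+V\ge-\delta/2\qquad\text{on }\ell.\label{barrier}
\end{gather}
\end{lemma}

\begin{proof}
We take $\delta$ small, and then $\rho$ small depending on $\delta$. All constants in this proof are independent of $\delta$, $\rho$ and the number of points. For a finite set $A$ put
\[
U_A(x)=\sum_{a\in A}\frac m{2\pi|x-a|} .
\]
Call a finite set $A\subset\ell\cap\{P\le4\}$ \emph{admissible} if $U_{A\setminus a}(a)\le8\delta$ for all $a\in A$. Subsets of admissible sets are admissible, and so is the empty set.

\noindent{\bf Step 1.} We count the points of an admissible set. Their mutual distances are at least $m/(16\pi\delta)$, so the discs $\tau_aB$ are disjoint. List them as $a_1,\dots,a_N$ in their order along $\ell\cap\{P\le4\}$, a curve of length at most $C/\rho$. Then $\sum_{i\le N-k}|a_{i+k}-a_i|\le Ck/\rho$ for each $k$. By the Cauchy--Schwarz inequality,
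\[
8\delta N\ge\frac m{2\pi}\sum_{k\le N/2}\ \sum_{i\le N-k}\frac1{|a_{i+k}-a_i|}\ge c\sum_{k\le N/2}\frac{N^2\rho}k\ge c'N^2\rho\log N .
\]
Considering the cases $N\le\rho^{-1/2}$ and $N>\rho^{-1/2}$ separately, we obtain
\begin{equation}\label{count}
N\rho\le C/|\log\rho|\le\delta^2 .
\end{equation}

\noindent{\bf Step 2.} We define the reduced energy of an admissible set $A$. For distinct $a,a'\in A$, let $b_a=V\circ\tau_a\in Y$, and let $G_{aa'}$ be the operator on $Y$ with kernel $G_\rho(\tau_ax,\tau_{a'}y)$. Then
\begin{equation}\label{approx}
b_a=V(a)+O(\delta\rho),\qquad G_\rho(\tau_ax,\tau_{a'}y)=\frac{1+O(\delta)}{2\pi|a-a'|}+O(\rho).
\end{equation}
By admissibility and \eqref{count}, we have $\|b_a\|_\infty+\sum_{a'\ne a}\|G_{aa'}\|\le C\delta$. Hence the right-hand side of the system
\begin{equation}\label{system}
v_a=b_a+\sum_{a'\ne a}G_{aa'}\Theta(v_{a'}),\qquad a\in A,
\end{equation}
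is a contraction of the set $\{\max_a\|v_a\|_\infty\le\eta/2\}$. Its fixed point depends smoothly on the data $b_a$ and $G_{aa'}$. It satisfies $\|v_a\|_\infty\le C\delta$, and so $\theta_a:=\Theta(v_a)=\theta_*+O(\delta)$. Define
\[
E(A)=\sum_aJ(v_a)-\frac12\sum_{a\ne a'}\langle\theta_a,G_{aa'}\theta_{a'}\rangle .
\]
Vary the data, keeping the symmetry $G_{aa'}^*=G_{a'a}$. By Lemma~\ref{lem:one}(b) and \eqref{system}, the terms containing $\dot\theta_a$ cancel, and
\begin{equation}\label{envelope}
\dot E=\sum_a\langle\theta_a,\dot b_a\rangle+\frac12\sum_{a\ne a'}\langle\theta_a,\dot G_{aa'}\theta_{a'}\rangle .
\end{equation}

\noindent{\bf Step 3.} We claim that for every admissible $A$ and $a\in A$,
\begin{equation}\label{insert}
E(A)-E(A\setminus a)=m\big(V(a)+U_{A\setminus a}(a)\big)+O(\delta^2).
\end{equation}
To see this, multiply $b_a$ and all $G_{aa'}$ and $G_{a'a}$, for this one $a$, by a parameter $s\in[0,1]$. The bounds of Step~2 hold uniformly in $s$. At $s=0$ we have $v_a=0$, and the energy is $E(A\setminus a)$. By \eqref{envelope},
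\[
\frac{dE}{ds}=\langle\theta_a,b_a\rangle+\sum_{a'\ne a}\langle\theta_a,G_{aa'}\theta_{a'}\rangle .
\]
All vortices are non-negative and have integral $m+O(\delta)$. So \eqref{approx}, \eqref{count} and admissibility show that this derivative equals the right-hand side of \eqref{insert}. Integrating over $s$ proves the claim.

\noindent{\bf Step 4.} We minimize $E$ over admissible sets of all cardinalities. A minimizer $A$ exists, since $N$ is bounded by \eqref{count}, and for each $N$ the admissible configurations form a compact set on which $E$ is continuous. For $a\in A$, the inequality $E(A)\le E(A\setminus a)$ and \eqref{insert} give
\begin{equation}\label{remove}
U_{A\setminus a}(a)+\delta P(a)\le3\delta+C\delta^2<4\delta .
\end{equation}
Thus none of the constraints is active, and each $a$ may be moved freely along $\ell$. Under this motion $\dot b_a=Xb_a$ and $\dot G_{aa'}=XG_{aa'}$. So \eqref{envelope} and \eqref{system} give $0=\dot E=\langle\theta_a,Xv_a\rangle$. The function $v_a$ is smooth by \eqref{system}, because the discs are disjoint. Lemma~\ref{lem:one}(c) now shows that $\theta_a$ is smooth and $\lambda(v_a)=0$. Put $\theta=\sum_a\theta_a\circ\tau_a^{-1}$. Then \eqref{single} reads $w(v_a)=(G_\rho\theta+V)\circ\tau_a$, which proves \eqref{local}.

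\noindent{\bf Step 5.} We prove \eqref{barrier}. Let $x\in\ell$, and put $U=\min\{U_A(x),3\delta\}$, where $U_A=\infty$ on $A$. We claim that
\begin{equation}\label{nogap}
U+V(x)\ge-C\delta^2 .
\end{equation}
This is clear if $U=3\delta$ or $P(x)\ge3$. Otherwise $x\notin A$, and adding $x$ to $A$ increases each $U_{A\setminus a}(a)$ by $m/(2\pi|x-a|)\le U_A(x)<3\delta$. By \eqref{remove} the set $A\cup\{x\}$ is admissible. Then \eqref{nogap} follows from $E(A\cup\{x\})\ge E(A)$ and \eqref{insert}.

Each vortex lies within distance $3$ of its center, and the function $t\mapsto t/(1+Ct)$ is increasing and subadditive. Therefore
\[
G_\rho\theta(x)\ge\sum_{a\in A}\frac{(1-C\delta)m}{2\pi(|x-a|+3)}-CN\rho\ge\frac{(1-C\delta)U}{1+CU}-C\delta^2\ge U-C'\delta^2 .
\]
Together with \eqref{nogap}, this gives \eqref{barrier} if $\delta$ is small enough.
\end{proof}

\subsection{Displacement along short geodesics}

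\begin{proof}[Proof of Theorem~\ref{thm:geo}]
Fix $\delta$ and take $\theta$ from Lemma~\ref{lem:chain}. We return to the original metric on $M$ and put
\[
\vartheta=(\delta\rho)^{-1}\theta,\qquad\psi=G\vartheta=\delta^{-1}G_\rho\theta,\qquad\Psi=\psi+P .
\]

\noindent{\bf Step 1.} We check the equation. By \eqref{local} we have $\vartheta=(\delta\rho)^{-1}f(\delta(\Psi-3))$ near $\supp\vartheta$. Hence $\vartheta$ is invariant under the flow $\Phi_t$ of $\nabla^\perp\Psi$. The isotopy $g_t=R_t\circ\Phi_t$ has velocity
\[
-\nabla^\perp P+\nabla^\perp(\Psi\circ R_{-t})=\nabla^\perp G(\vartheta\circ R_{-t}),
\]
and it satisfies $(\vartheta\circ R_{-t})\circ g_t=\vartheta$. So $\vartheta\circ R_{-t}$ solves \eqref{sqg}, and $g_t$ is its flow.

\noindent{\bf Step 2.} We prove (a). The function $\vartheta\ge0$ is bounded by $C/\rho$. It is supported in $N$ discs of area $4\pi\rho^2$, on which $\psi$ is bounded. Thus
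\begin{equation}\label{mass}
\|u_t\|^2=\int_M\vartheta\psi\,\mu\le C\int_M\vartheta\,\mu\le CN\rho\le\frac C{|\log\rho|}.
\end{equation}
The support of $\vartheta$ lies in a fixed compact set and at distance at least $c\rho$ from the boundaries of the discs. Starting from $\|\vartheta\|_\infty\le C/\rho$, we alternate the H\"older estimates for $G$ with the chain rule in the formula for $\vartheta$ from Step~1. This bounds each $\|\vartheta\|_{C^k}$ by a power of $1/\rho$. Finally, $\nabla^\perp G$ is bounded on $H^k$.

\noindent{\bf Step 3.} We prove (b). The support of $\vartheta$ lies within $3\rho$ of $\ell$, and its integral tends to zero by \eqref{mass}. Together with \eqref{barrier}, this shows that
\begin{equation}\label{ridge}
\Psi\to P\quad\text{in }C^\infty_{\rm loc}(M\setminus\ell),\qquad\qquad\Psi\ge\tfrac52\quad\text{on }\ell .
\end{equation}
For small $\rho$ we therefore have $\Psi<\frac52$ on $Q$. The flow $\Phi_t$ preserves $\Psi$, so orbits which start in $Q$ never meet $\ell$. Hence $g_\pi(Q)\subset R_\pi(M^+)=M^-$.

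\noindent{\bf Step 4.} For (c) we show that $\Phi_\pi\to\id$ in measure on $\Omega\cap M^+$. The same argument applies to $M^-$. Fix $0<c_0<c_1<2$ and a small $\epsilon>0$. By \eqref{ridge}, for small $\rho$ there are points $z(c)$, $c\in[c_0,c_1]$, on the geodesic ray from $o$ into $M^+$ orthogonal to $\ell$, such that $\Psi(z(c))=c$ and the maps
\begin{equation}\label{box}
(t,c)\mapsto\Phi_t(z(c)),\qquad|t|\le\tfrac\pi2-\epsilon,\quad c\in[c_0,c_1],
\end{equation}
converge in $C^1$ to the parametrization of a compact sector of $M^+$ by the angle and $P$. These maps are thus embeddings, and their area element is $dt\,dc$.

The sets $\{\Psi\le c_1\}$ lie in a fixed compact set; on the plane this holds because $\psi\ge0$. By Sard's theorem, for almost every $c$ the orbit of $z(c)$ is a closed curve in $M^+$. Its period satisfies $T(c)\ge\pi-2\epsilon$, since \eqref{box} is injective. On the other hand, the coarea formula and dominated convergence give
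\[
\int_{c_0}^{c_1}T(c)\,dc\le\area\big(M^+\cap\{c_0\le\Psi\le c_1\}\big)\longrightarrow\pi(c_1-c_0).
\]
As $\epsilon$ is arbitrary, it follows that $T\to\pi$ in $L^1(c_0,c_1)$.

If $|t|\le\frac\pi2-2\epsilon$ and $|T(c)-\pi|\le\epsilon$, then $\Phi_\pi$ maps $\Phi_t(z(c))$ to $\Phi_{t+\pi-T(c)}(z(c))$, which is at distance at most $C\epsilon$. Such points fill $\Omega\cap M^+$ up to an area of $O(\epsilon)+\pi(c_0+2-c_1)+o(1)$. We let $\rho\to0$, and then $\epsilon\to0$, $c_0\to0$ and $c_1\to2$.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection{Short geodesics with a fixed end point}

The end points of the geodesics in Theorem~\ref{thm:geo} depend on $\rho$. The strongest form of degeneracy would be a single $\varphi\ne\id$ which is joined to the identity by arbitrarily short geodesics. We have neither proven nor disproven that such a $\varphi$ exists.

\subsection{Other surfaces}

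Section~\ref{sec:geo} uses the isometries of the sphere and the plane. We do not know whether short geodesics can displace a fixed disc on the flat torus, or on a surface without symmetries. By Lemma~\ref{lem:lower}, such a geodesic of length $\epsilon$ has $L^2$ length at least $\exp(c\epsilon^{-2})$. It therefore lies far outside the range of the local existence theory for \eqref{sqg}.

\subsection{The constant in the rate}

Theorem~\ref{thm:rate} shows that $\sqrt{\log K}\,d_K(\id,\varphi)$ stays between two positive constants for $\id\ne\varphi\in\ker\Pi$. It is open whether this quantity converges as $K\to\infty$. On non-compact surfaces we have also not determined the rate for diffeomorphisms outside $\ker\Pi$.

\begin{thebibliography}{99}

\bibitem{ADPMW} W.~Ao, J.~D\'avila, M.~del Pino, M.~Musso, and J.~Wei. Travelling and rotating solutions to the generalized inviscid surface quasi-geostrophic equation. \emph{Trans. Amer. Math. Soc.} 374, 2021. arXiv:2008.12911.

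\bibitem{AWZ} W.~Ao, J.~Wei, and J.~Zeng. An optimal bound on the number of interior spike solutions for the Lin--Ni--Takagi problem. \emph{J. Funct. Anal.} 265, 2013. arXiv:1209.2824.

\bibitem{Ban} A.~Banyaga. \emph{The Structure of Classical Diffeomorphism Groups}. Kluwer, 1997.

\bibitem{BBHM} M.~Bauer, M.~Bruveris, P.~Harms, and P.~W. Michor. Geodesic distance for right invariant Sobolev metrics of fractional order on the diffeomorphism group. \emph{Ann. Global Anal. Geom.} 44:5--21, 2013.

\bibitem{BHP} M.~Bauer, P.~Harms, and S.~C. Preston. Vanishing distance phenomena and the geometric approach to SQG. \emph{Arch. Ration. Mech. Anal.} 235:1445--1466, 2020.

\bibitem{BG} H.~Brezis and T.~Gallouet. Nonlinear Schr\"odinger evolution equations. \emph{Nonlinear Anal.} 4:677--681, 1980.

\bibitem{CCG} A.~Castro, D.~C\'ordoba, and J.~G\'omez-Serrano. Global smooth solutions for the inviscid SQG equation. \emph{Mem. Amer. Math. Soc.} 266, 2020.

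\bibitem{Che} Yu.~V. Chekanov. Invariant Finsler metrics on the space of Lagrangian embeddings. \emph{Math. Z.} 234:605--619, 2000.

\bibitem{EP} Y.~Eliashberg and L.~Polterovich. Bi-invariant metrics on the group of Hamiltonian diffeomorphisms. \emph{Internat. J. Math.} 4:727--738, 1993.

\bibitem{GGS} L.~Godard-Cadillac, P.~Gravejat, and D.~Smets. Co-rotating vortices with $N$ fold symmetry for the inviscid surface quasi-geostrophic equation. arXiv:2010.08194.

\bibitem{Hof} H.~Hofer. On the topological properties of symplectic maps. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115:25--38, 1990.

\bibitem{JM1} R.~L. Jerrard and C.~Maor. Vanishing geodesic distance for right-invariant Sobolev metrics on diffeomorphism groups. \emph{Ann. Global Anal. Geom.} 55:631--656, 2019.

\bibitem{JM2} R.~L. Jerrard and C.~Maor. Geodesic distance for right-invariant metrics on diffeomorphism groups: critical Sobolev exponents. \emph{Ann. Global Anal. Geom.} 56:351--360, 2019.

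\bibitem{LM} F.~Lalonde and D.~McDuff. The geometry of symplectic energy. \emph{Ann. of Math.} 141:349--371, 1995.

\bibitem{Lu} Y.~Lu. Vanishing geodesic distance phenomenon and boundedness of curvatures. arXiv:2611.20941.

\bibitem{MS} D.~McDuff and D.~Salamon. \emph{Introduction to Symplectic Topology}. Oxford University Press, third edition, 2017.

\bibitem{MM} P.~W. Michor and D.~Mumford. Vanishing geodesic distance on spaces of submanifolds and diffeomorphisms. \emph{Doc. Math.} 10:217--245, 2005.

\bibitem{She} E.~Shelukhin. The Hofer norm of a contactomorphism. \emph{J. Symplectic Geom.} 15:1173--1208, 2017.

\bibitem{Was} P.~Washabaugh. The SQG equation as a geodesic equation. \emph{Arch. Ration. Mech. Anal.} 222:1269--1284, 2016.

\end{thebibliography}

\end{document}
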